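\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Hone}{{\operatorname{H}^1}}
\newcommand{\Lp}[1]{\operatorname{L}^{#1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Global Stability for a Nonlocal Thermostat Model]{A Short Proof of Global Stability up to the Hopf Value for a Nonlocal Thermostat Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The heat equation on an interval is considered, with the flux at one end
regulated by the temperature at the other. By a theorem of Guidotti and Merino,
all orbits of this thermostat model decay when the feedback parameter is below
the value $\beta_0$ of the Hopf bifurcation. A short proof of their theorem is
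given. The underlying Popov inequality, which they checked numerically, is
derived from the convexity of a power series. A single estimate then shows that
the decay is uniform on bounded sets for all parameters in $(0,\beta_0]$. This
also confirms their conjecture that the B-attractor is trivial below $\beta_0$.
\end{abstract}

\maketitle

\section{Introduction}
The initial boundary value problem
\begin{equation}\label{model}
  \begin{cases}
    u_t-u_{xx}=0&\text{in }(0,\infty)\times(0,\pi),\\
    u_x(t,0)=\tanh\bigl(\beta u(t,\pi)\bigr)&\text{for }t>0,\\
    u_x(t,\pi)=0&\text{for }t>0,\\
    u(0,\cdot)=u_0&\text{in }(0,\pi),
  \end{cases}
\end{equation}
where $\beta>0$, describes a rod that is heated or cooled at one end according
to the reading of a sensor at the other. Guidotti and Merino proposed it in
\cite{GM97} and found that periodic orbits bifurcate from $u\equiv0$ as $\beta$
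passes a value $\beta_0\approx5.6655$, whose exact definition is recalled in
Section \ref{secPopov}. The problem generates a semiflow $\Phi_\beta$ on
$\Hone=\Hone(0,\pi)$. In the terminology of \cite{La91}, its attractor and its
B-attractor are
$$
 \hat{\mathcal A}_\beta=\overline{\bigcup_{u_0\in\Hone}\omega(u_0)}
 \quad\text{and}\quad
 \mathcal A_\beta=\bigcup_{B\subset\Hone\text{ bounded}}\omega(B).
$$
The main theorem of \cite{GM19} states that $\hat{\mathcal A}_\beta=\{0\}$ for
$\beta\in(0,\beta_0)$ and that $\mathcal A_\beta=\{0\}$ for
$\beta\in(0,\frac4\pi)$. We obtain both assertions from one argument, which
gives the stronger conclusion
$$
 \mathcal A_\beta=\hat{\mathcal A}_\beta=\{0\}\quad\text{for all }\beta\in(0,\beta_0],
$$
see Theorem \ref{main}. For $\beta<\beta_0$ this was conjectured in
\cite[Remarks 5.2(b)]{GM19}.

Solutions are understood as in \cite{GM97,GM19}. Let $e^{-tA_N}$ be the Neumann
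heat semigroup and let $N(t,\cdot)=e^{-tA_N}\delta_0$. The orbit
$u=\Phi_\beta(\cdot,u_0)$ is the unique function in
$\operatorname{C}\bigl([0,\infty),\Hone\bigr)$ with
\begin{equation}\label{vcf}
 u(t)=e^{-tA_N}u_0-\int_0^t\tanh\bigl(\beta u(\tau,\pi)\bigr)N(t-\tau,\cdot)\,d\tau,
 \quad t\geq0.
\end{equation}
The proof takes nothing else from the literature on \eqref{model}.

We close the introduction by placing the argument among earlier ones. Broche, de
Oliveira and Pereira \cite{BOP03} established that the B-attractor exists for
every $\beta>0$ and is trivial for $\beta<\frac1\pi$. The proof in \cite{GM19},
the only one known to us that reaches $\beta_0$, takes the boundedness of orbits
from that paper. It reduces \eqref{model} to a Volterra equation and applies
Popov's method \cite{Po61}, following Miller \cite{Mi71}. The required frequency
inequality is read off numerically computed curves, as its authors point out
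\cite[Lemma 4.7 and Proposition 4.9]{GM19}. Decay of $u(t,\pi)$ is deduced by
uniform continuity and then transferred to $\Hone$. The B-attractor is treated
separately, through the spectra of a family of auxiliary operators and the
structure theory of gradient systems. The sequel \cite{GM20} applies Popov's
method to a related Dirichlet problem and studies the bifurcating orbits. Popov
criteria for general systems containing an integrator can be found in
\cite{CLS03,FLR06}, where the frequency inequality is a hypothesis.

We keep the Volterra equation of \cite{GM19} and Popov's use of Plancherel's
theorem. The simplification has three sources. First, after clearing
denominators, the frequency inequality at $\beta_0$ says that a convex function
of the squared frequency lies above a horizontal tangent. Second, we put the
mean temperature into Popov's functional. The forcing term is then integrable,
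and boundedness of orbits comes out of the estimate instead of being needed for
it. Third, the same estimate yields both stability and an $\Lp4$ bound in time.
These two properties imply uniform decay, by an observation familiar from
Datko's theorem \cite{Da70} and its nonlinear versions \cite{TPL02}. Hence
compactness, attractor theory, uniform continuity and the separate analysis for
$\beta<\frac4\pi$ all become unnecessary.

\section{The Integral Equation for the Sensor Temperature}
Throughout, $C$ denotes constants that depend at most on $\beta$, the mean of $v$
over $(0,\pi)$ is $\bar v$, and $(a*b)(t)=\int_0^ta(t-\tau)b(\tau)\,d\tau$. For
functions of time, $\|\cdot\|_p$ is the norm of $\Lp p(0,\infty)$. Recall that
\begin{equation}\label{norms}
 |\bar v|+\|v_x\|_2\quad\text{and}\quad|v(\pi)|+\|v_x\|_2
\end{equation}
are equivalent norms on $\Hone$. Separation of variables and the method of
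images give the classical formulas
\begin{equation}\label{heat}
 N(t,x)=\frac1\pi+\frac2\pi\sum_{k\geq1}e^{-k^2t}\cos(kx)
 =\frac1{\sqrt{\pi t}}\sum_{j\in\mathbb Z}e^{-(x+2\pi j)^2/(4t)}.
\end{equation}
Fix $u_0\in\Hone$, write $r=\|u_0\|_\Hone$, and set
$$
 n(t)=N(t,\pi),\quad\kappa(t)=\|N_x(t,\cdot)\|_2,\quad
 f(t)=\bigl(e^{-tA_N}u_0\bigr)(\pi).
$$
We also need the entire function
$$
 D(s)=\sqrt s\,\sinh(\pi\sqrt s),
$$
whose zeros lie in $(-\infty,0]$.

\begin{lem}\label{kernels}
{\bf (a)} With $n(0)=0$, the function $n$ is continuously differentiable on
$[0,\infty)$. Both $n-\frac1\pi$ and $n'$ are integrable, and the Laplace
transform of $n$ is $1/D(s)$ for $\re s>0$.\\
{\bf (b)} $\|\kappa\|_1<\infty$.\\
{\bf (c)} $\|f-\bar u_0\|_1+\|f'\|_1\leq Cr$.
\end{lem}
\begin{proof}
(a) By the first series in \eqref{heat}, $n-\frac1\pi$ and $n'$ decay
exponentially as $t\to\infty$. By the second, $n$ and $n'$ tend to zero as
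$t\searrow0$. For $a>0$ the Laplace transform of $(\pi t)^{-1/2}e^{-a^2/(4t)}$ is
$e^{-a\sqrt s}/\sqrt s$. Hence that of $n$ is
$\frac2{\sqrt s}\sum_{j\geq0}e^{-(2j+1)\pi\sqrt s}=1/D(s)$.

(b) Since $k^2e^{-k^2t/2}\leq1/t$, we have
$$
 \kappa(t)^2=\frac2\pi\sum_{k\geq1}k^2e^{-2k^2t}
 \leq\frac{e^{-t}}t\sum_{k\geq1}e^{-k^2t/2}\leq Ce^{-t}t^{-3/2}.
$$

(c) If $u_0=\bar u_0+\sum_{k\geq1}a_k\cos(kx)$, then
$f(t)-\bar u_0=\sum_{k\geq1}(-1)^ka_ke^{-k^2t}$. Each of the two norms is thus at
most $\sum|a_k|\leq C\bigl(\sum k^2a_k^2\bigr)^{1/2}\leq Cr$.
\end{proof}

Along the orbit $u$ of $u_0$, denote the sensor temperature, the flux and the
mean temperature by
$$
 y(t)=u(t,\pi),\quad g(t)=\tanh\bigl(\beta y(t)\bigr),\quad m(t)=\overline{u(t)}.
$$
By part (b), the integral in \eqref{vcf} converges absolutely in $\Hone$. We may
therefore evaluate \eqref{vcf} at $x=\pi$, average it, and differentiate it in
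$x$. This gives
\begin{gather}
 y=f-n*g,\qquad m(t)=\bar u_0-\frac1\pi\int_0^tg\,d\tau,\label{vie}\\
 \|u_x(t)\|_2\leq re^{-t}+(\kappa*|g|)(t).\label{grad}
\end{gather}

\section{The Popov Inequality at the Hopf Value}\label{secPopov}
The function $e^{st}\cosh\bigl(\sqrt s\,(\pi-x)\bigr)$ solves the linearization
of \eqref{model} at zero exactly when $D(s)=-\beta$. The Hopf value is
accordingly given by
\begin{equation}\label{beta0}
 \beta_0=-D(i\omega_0),\qquad
 \omega_0=\min\bigl\{\omega>0\,\big|\,D(i\omega)\in(-\infty,0)\bigr\}.
\end{equation}
This is the constant of \cite{GM97,GM19}, where it is written in terms of
$\sqrt{i\omega}\,\sin(\pi\sqrt{i\omega})=-\overline{D(i\omega)}$.

We need only rough information about it. For $\omega>0$ put
$\sigma=\pi\sqrt{\omega/2}$, so that $\pi\sqrt{i\omega}=(1+i)\sigma$ and
\begin{align}
 D(i\omega)&=\frac\sigma\pi\bigl[\sinh\sigma\cos\sigma-\cosh\sigma\sin\sigma
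 +i(\sinh\sigma\cos\sigma+\cosh\sigma\sin\sigma)\bigr],\notag\\
 |D(i\omega)|^2&=\frac{\sigma^2}{\pi^2}(\cosh2\sigma-\cos2\sigma).\label{modulus}
\end{align}
The imaginary part of $D(i\omega)$ is positive for $0<\sigma\leq\frac\pi2$ and
negative at $\sigma=\pi$, while the real part is negative for
$\frac\pi2\leq\sigma\leq\pi$. Thus $\omega_0$ exists and $\omega_0<2$. By
\eqref{modulus}, $|D(i\omega)|$ has a positive derivative. Since
\begin{equation}\label{two}
 D(2i)=-(1+i)\sinh\pi\quad\text{and}\quad\sinh\pi<12,
\end{equation}
it follows that $\beta_0<|D(2i)|<17$.

\begin{prop}\label{popov}
There is $q>0$ such that
$$
 P_q(\omega):=1+\re\frac{\beta_0+iq\omega}{D(i\omega)}\geq0
 \quad\text{for all }\omega\in\mathbb R\setminus\{0\}.
$$
\end{prop}
\begin{proof}
As $P_q$ is even, let $\omega>0$. Put $z=\pi^4\omega^2=4\sigma^4$ and
$E=D(i\omega)/(i\pi\omega)\neq0$. The Taylor series of $\sinh$ and
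\eqref{modulus} give
$$
 E=\sum_{j\geq0}\frac{(-z)^j}{(4j+1)!}+i\pi^2\omega\sum_{j\geq0}\frac{(-z)^j}{(4j+3)!},
 \qquad
 |E|^2=\frac{\cosh2\sigma-\cos2\sigma}{4\sigma^2}
 =\sum_{j\geq0}\frac{2\,(4z)^j}{(4j+2)!}.
$$
Therefore $|E|^2P_q(\omega)=|E|^2+\frac q\pi\re E-\frac{\beta_0}{\pi\omega}\im E$
equals
$$
 F_q(z):=\sum_{j\geq0}\Bigl[2\cdot4^j+(-1)^j\Bigl(\frac{(4j+2)q}\pi
 -\frac{\pi\beta_0}{4j+3}\Bigr)\Bigr]\frac{z^j}{(4j+2)!}.
$$
Let $0\leq q\leq12$. For even $j\geq2$ the square bracket is at least
$32-\frac{17\pi}{11}>0$. For odd $j\geq3$ it is at least
$2\cdot4^j-4(4j+2)>0$. Hence $F_q$ is convex on $(0,\infty)$. By \eqref{beta0} it
vanishes at $z_0=\pi^4\omega_0^2$, whatever the value of $q$. So it suffices to
find $q\in(0,12)$ with $F_q'(z_0)=0$.

For $q=0$ we have $P_0(\omega)\geq1-\beta_0/|D(i\omega)|$. Both sides vanish at
$\omega_0$ and the right side has a positive derivative, so $F_0'(z_0)>0$. For
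$q=12$, \eqref{two} gives
$$
 P_{12}(2)=1-\frac{\beta_0+24}{2\sinh\pi}<0.
$$
The convex function $F_{12}$ is thus negative at a point to the right of its
zero $z_0$, which forces $F_{12}'(z_0)<0$. Since $F_q'(z_0)$ is affine in $q$, it
vanishes for some $q\in(0,12)$.
\end{proof}

\section{An Estimate for the Integral Equation}
The next proof is Popov's argument. Its functional is a variant of the one in
\cite[Definition 4.2]{GM19}, with the mean $m(t)$ in place of
$-\frac1\pi\int_0^tg\,d\tau$.

\begin{prop}\label{estimate}
If $\beta\in(0,\beta_0]$, then
$$
 \|m\|_\infty^2+\|g\|_\infty^2+\|g\|_4^4\leq C(r+r^2).
$$
\end{prop}
\begin{proof}
Take $q$ from Proposition \ref{popov} and set
$$
 K=\beta_0\bigl(n-\tfrac1\pi\bigr)+qn',\qquad h=\beta_0(f-\bar u_0)+qf'.
$$
By Lemma \ref{kernels}, $\|h\|_1\leq Cr$, and $K$ is integrable with Laplace
transform
$$
 \frac{\beta_0+qs}{D(s)}-\frac{\beta_0}{\pi s}.
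$$
Extend $K$ by zero to $t<0$ and let $s\to i\omega\neq0$. The last term becomes
purely imaginary, so the Fourier transform of $K$ satisfies
$\re\hat K=P_q-1\geq-1$. For $T>0$, Plancherel's theorem applied to
$g_T=g\mathbf 1_{[0,T]}$ yields
\begin{equation}\label{plancherel}
 \int_0^Tg\,(K*g)\,dt=\frac1{2\pi}\int_{\mathbb R}\re\hat K\,|\hat g_T|^2\,d\omega
 \geq-\int_0^Tg^2\,dt.
\end{equation}

Since $n(0)=0$, \eqref{vie} gives $y'=f'-n'*g$ for $t>0$, and hence
\begin{equation}\label{combined}
 \beta_0(y-m)+qy'=h-K*g.
\end{equation}
Consider the continuous function
$$
 V=\frac{\pi\beta_0}2\,m^2+\frac q\beta\log\cosh(\beta y).
$$
As $m'=-g/\pi$, we have $V'=g\,(qy'-\beta_0m)$. Multiply \eqref{combined} by $g$
and integrate over $(0,T)$. By \eqref{plancherel} and $|g|\leq1$,
$$
 V(T)+\int_0^T(\beta_0yg-g^2)\,dt\leq V(0)+\|h\|_1\leq C(r+r^2),
$$
where we used $\log\cosh w\leq|w|$ to bound $V(0)$. Since $T$ is arbitrary, the
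claim follows from
\[
 \log\cosh(\beta y)=-\tfrac12\log(1-g^2)\geq\tfrac12g^2,\qquad
 \beta_0yg\geq\beta yg=g\operatorname{artanh}g\geq g^2+\tfrac13g^4.\qedhere
\]
\end{proof}

\section{Global Stability and the Attractors}
We can now state and prove the main result. It contains
\cite[Theorem 5.1]{GM19}: the assertion made there for $\beta<\frac4\pi$ is
covered because $\omega_0>\frac12$, so that
$\beta_0>|D(\frac i2)|=\frac12\sqrt{\cosh\pi+1}>\frac4\pi$ by \eqref{modulus}.

\begin{thm}\label{main}
Let $\beta\in(0,\beta_0]$. Then the zero solution of \eqref{model} is stable in
$\Hone$, and for every $R>0$
$$
 \sup_{\|u_0\|_\Hone\leq R}\|\Phi_\beta(t,u_0)\|_\Hone\longrightarrow0
 \quad\text{as }t\to\infty.
$$
In particular, $\mathcal A_\beta=\hat{\mathcal A}_\beta=\{0\}$.
\end{thm}
\begin{proof}
The first norm in \eqref{norms}, inequality \eqref{grad} and Proposition
\ref{estimate} show that every orbit satisfies
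\begin{equation}\label{stable}
 \sup_{t\geq0}\|u(t)\|_\Hone^2
 \leq C\bigl(\|m\|_\infty+r+\|\kappa\|_1\|g\|_\infty\bigr)^2\leq C(r+r^2).
\end{equation}
This proves stability.

Now let $r\leq R$, and let $C_R$ and $M_R$ denote constants that depend only on
$\beta$ and $R$. By \eqref{stable}, $|y|\leq C_R$. Since $w/\tanh(\beta w)$ is
bounded on bounded sets, it follows that $|y|\leq C_R|g|$. The second norm in
\eqref{norms} and \eqref{grad} then give
$$
 \|u(t)\|_\Hone\leq C_R\bigl(|g(t)|+e^{-t}+(\kappa*|g|)(t)\bigr).
$$
From Young's inequality $\|\kappa*|g|\|_4\leq\|\kappa\|_1\|g\|_4$ and Proposition
\ref{estimate} we obtain
$$
 \int_0^\infty\|u(t)\|_\Hone^4\,dt\leq M_R^4.
$$
For each $t>0$ there is thus a time $t_0\in[0,t]$ with
$\|u(t_0)\|_\Hone\leq M_Rt^{-1/4}$. Applying \eqref{stable} to the orbit that
starts at $u(t_0)$, we conclude that
$$
 \|u(t)\|_\Hone^2\leq C\bigl(M_Rt^{-1/4}+M_R^2t^{-1/2}\bigr).
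$$
This is the asserted uniform decay. It implies $\omega(B)=\{0\}$ for every
nonempty bounded set $B\subset\Hone$, and so both attractors equal $\{0\}$.
\end{proof}

We end with two comments on the scope of the theorem.

\begin{rems}
{\bf (a)} No longer interval can replace $(0,\beta_0]$, because \cite{GM97}
provides nonconstant periodic orbits for all $\beta$ slightly larger than
$\beta_0$.\\[0.1cm]
{\bf (b)} For $\beta<\beta_0$ the theorem also holds for the nonlinearities of
\cite[Remarks 5.2(a)]{GM19}. There $\tanh(\beta\,\cdot)$ is replaced by a bounded
function $\varphi$ with a global Lipschitz constant $L$, such that
$\varphi(0)=0$, $\varphi'(0)=\beta$ and $\beta w\varphi(w)>\varphi(w)^2$ for
$w\neq0$. Replace the second term of $V$ by $q\int_0^y\varphi$. Apart from
boundedness, the proof uses only the inequalities
$$
 \int_0^w\varphi\geq\frac{\varphi(w)^2}{2L},\qquad
 \beta_0w\varphi(w)-\varphi(w)^2\geq\Bigl(\frac{\beta_0}\beta-1\Bigr)\varphi(w)^2
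 \geq c\,\varphi(w)^4
$$
with some $c>0$, and the boundedness of $w/\varphi(w)$ on bounded sets. The first
inequality follows from $\varphi(w)^2=2\int_0^w\varphi\varphi'$, since
$\varphi(w)$ has the sign of $w$. The other properties are immediate from the
assumptions.
\end{rems}

\end{document}
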